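\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\ndemi}{\frac{n}{2}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}
\title[Scattering poles and fractional $Q$-curvature]{Scattering poles and
fractional $Q$-curvature of Poincar\'e-Einstein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Guillarmou and Qing, the first real scattering pole $\delta$ of a
Poincar\'e-Einstein manifold $X^{n+1}$ lies below $\ndemi-1$ exactly when the conformal
infinity has positive Yamabe type. We characterize the inequality
$\delta<\frac{n-\alpha}2$ by fractional $Q$-curvatures for every $\alpha\le4$, and prove that
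the Green function of the fractional conformal Laplacian $P(\alpha)$ is then nonnegative.
We also give their theorem a sharp quantitative form: the normalized fractional Yamabe
constants decrease with the order on $(0,2]$. Explicit examples show that the
characterization does not extend to all orders, that $4$ is the exact limit for the
Green function, and that a conjecture of F.~Wang is false.
\end{abstract}
\maketitle

\section{Introduction}

On a convex co-compact quotient $\Gamma\backslash\hh^{n+1}$, the first real scattering pole is
the Hausdorff dimension $\delta_\Gamma$ of the limit set \cite{Pe}. By Schoen-Yau \cite{SY} and
Nayatani \cite{Na}, $\delta_\Gamma<\ndemi-1$ precisely when the conformal infinity has positive
Yamabe type. Building on Lee \cite{Le}, Guillarmou and Qing \cite{GQ} proved the same
equivalence for the first real scattering pole of any Poincar\'e-Einstein manifold. They also
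showed that positive scalar curvature at infinity makes the operators $P(\alpha)$,
$0<\alpha\le2$, positive, with $P(\alpha)1>0$ and nonnegative Green functions.

Beyond $\ndemi-1$, the pole has been located by curvature conditions for hyperbolic manifolds.
Zhang \cite{Zh} obtained $\delta_\Gamma<\frac{n-\alpha}2$, for $2<\alpha<4$, from a metric with
positive scalar curvature and positive $Q$-curvature of order $\alpha$. Wang \cite{Wa} reached
$\ndemi-2$. She conjectured \cite[Conjecture 1]{Wa} that on every Poincar\'e-Einstein manifold
with $n\ge5$, positivity of the Yamabe and Paneitz invariants puts the pole below $\ndemi-2$.
For a general Einstein metric and $2<\alpha<4$, Case and Chang \cite{CC} proved positivity and
a maximum principle for $P(\alpha)$ when one and the same representative has nonnegative scalar
curvature and positive $Q$-curvature of order $\alpha$. The theory of the Paneitz operator $P(4)$
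was developed in \cite{GM,HY,GHL} and recently completed by Li \cite{Li}, while the maximum
principle can fail for the GJMS operator of order six \cite{GLW}. Our purpose is to find how far
the theorem of \cite{GQ} extends, and to make it quantitative.

We fix notation. Let $(X,g)$ be a connected manifold of dimension $n+1>3$ with
${\rm Ric}(g)=-ng$ and with a smooth conformal compactification. Let $\hat g$ be a
representative of its conformal infinity $M$, with scalar curvature $\hat R$ and geodesic
defining function $x$. Laplacians are nonnegative. For $0<\alpha<n$ put
\[
s=\frac{n+\alpha}2,\qquad \sigma=\frac{n-\alpha}2,\qquad \lambda_\alpha=s\sigma,\qquad
d_\alpha=2^\alpha\frac{\Gamma(\alpha/2)}{\Gamma(-\alpha/2)} .
\]
We shall use the spectral condition
\begin{equation}\label{spec}
\inf{\rm spec}(\Delta_g)>\lambda_\alpha ,
\end{equation}
which holds for all $\alpha$ in positive Yamabe type \cite{Le}. Under \eqref{spec}, each
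$f\in C^\infty(M)$ has a unique extension $\cP_\alpha f$ solving
$(\Delta_g-\lambda_\alpha)\cP_\alpha f=0$ with leading term $x^\sigma f$. Its coefficient of
$x^s$ defines $d_\alpha^{-1}P(\alpha)f$, and even integers $\alpha$ are reached by continuation.
By \cite{JSB,GZ}, $P(\alpha)$ is a self-adjoint classical pseudo-differential operator with
principal symbol $|\xi|^\alpha$. It depends analytically on $\alpha$, and it continues
meromorphically to $-n<\alpha<n$ with $P(-\alpha)P(\alpha)={\rm Id}$. For the metric
$u^{4/(n-\alpha)}\hat g$ it becomes $u^{-\frac{n+\alpha}{n-\alpha}}P(\alpha)u$. We set
\[
Q_\alpha=P(\alpha)1,
\]
and always read $Q_2$ as $\frac{n-2}{4(n-1)}\hat R$. A representative with $Q_\alpha>0$ is thus
the same as a function $u>0$ with $P(\alpha)u>0$.

As in the proofs of \cite{GQ}, a \emph{real scattering pole} is a pole in $[\ndemi,n)$ of the
resolvent $(\Delta_g-z(n-z))^{-1}$, or a number $z\in(0,\ndemi)$ such that $2z-n$ is a pole of
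$P$. We write $\delta$ for the largest one, and $\delta=0$ if there is none.

\begin{theorem}\label{T1}
Let $0<\alpha<n$.\\
{\rm(a)} If $\alpha<2$, then $\delta<\frac{n-\alpha}2$ if and only if \eqref{spec} holds and some
representative has $Q_\alpha>0$.\\
{\rm(b)} If $2\le\alpha\le4$, then $\delta<\frac{n-\alpha}2$ if and only if for each
$\beta\in[2,\alpha]$ some representative has $Q_\beta>0$.\\
{\rm(c)} For every $\alpha$, if $\delta<\frac{n-\alpha}2$ then for each $\beta\in(0,\alpha]$ some
representative has $Q_\beta>0$.
\end{theorem}

The case $\alpha=2$ is the main theorem of \cite{GQ}, which we use. Their second theorem extends
as follows. We denote by $G_\alpha$ the Green function of $P(\alpha)$.

\begin{theorem}\label{T2}
Suppose that $M$ has positive Yamabe type, $2<\alpha\le4$ and $\alpha<n$. The following are
equivalent:\\
{\rm(a)} $P(\alpha)$ is positive;\\
{\rm(b)} some representative has $Q_\alpha>0$;\\
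{\rm(c)} $P(\alpha)$ is invertible and $G_\alpha\ge0$.\\
They hold if $\delta<\frac{n-\alpha}2$. They imply that
$G_\alpha\ge c_{n,\alpha}G_2^{(n-\alpha)/(n-2)}$, with the constant of the round sphere, that the
first eigenspace is spanned by a positive function, and that every representative with
$Q_\alpha>0$ has $\hat R>0$.
\end{theorem}

For $\alpha=4$ this is due to Hang-Yang \cite{HY} and Li \cite{Li}, and we follow their scheme.
Case and Chang \cite{CC} anticipated that the method of \cite{HY} would apply to fractional orders.

On the unit sphere, $Q_\alpha$ equals $q_\alpha=\Gamma(s)/\Gamma(\sigma)$. When $P(\alpha)$ is
positive, define the fractional Yamabe constant and its normalization by
\[
Y(\alpha)=\inf_{u>0}\frac{\langle P(\alpha)u,u\rangle}{\|u\|^2_{L^{2n/(n-\alpha)}}},\qquad
\cY(\alpha)=\Big(\frac{Y(\alpha)}{q_\alpha|S^n|^{\alpha/n}}\Big)^{1/\alpha}.
\]
Hyperbolic space has $\cY\equiv1$. The theorem of \cite{GQ} says that $Y(2)>0$ implies
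$Y(\alpha)>0$ for $\alpha<2$. Here is the sharp version.

\begin{theorem}\label{T3}
Let $0<\alpha<\beta\le2$ and $\delta<\frac{n-\beta}2$. (For $\beta=2$, this means positive Yamabe
type.)\\
{\rm(a)} If a representative has $Q_\beta\ge q_\beta$, then it has $Q_\alpha\ge q_\alpha$, and
the first eigenvalue of $P(\alpha)$ is at least $q_\alpha$.\\
{\rm(b)} $\cY(\beta)\le\cY(\alpha)\le1$, and the first inequality is strict unless
$\cY(\alpha)=1$.
\end{theorem}

The inequality in (b) was known for $(\alpha,\beta)=(1,2)$ \cite{CLW,WZ1,WW}. Zhou \cite{Zho}
proved it for $\alpha=1<\beta<2$, compared $Y(2)$ with the orders in $(2,4)$, and raised the
question of monotonicity. In nonnegative Yamabe type, $\cY(\alpha)=1$ occurs only for hyperbolic
space \cite{WZ2}. Our last theorem gives the limits of these results.

\begin{theorem}\label{T4}
{\rm(a)} Let $2<\alpha<n$. Some conformal manifold $S^1\times S^{n-1}$ bounds two
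Poincar\'e-Einstein manifolds, one with $\delta=0$ and one with
$\frac{n-\alpha}2<\delta<\ndemi-1$. In particular, Wang's conjecture is false for every $n\ge5$.\\
{\rm(b)} Let $4<\alpha<6$. For all large odd $n$ there is a Poincar\'e-Einstein manifold with
$\delta<\ndemi-3$ on which $G_\alpha$ changes sign.\\
{\rm(c)} There are $\alpha\in(5.8,6)$ and a Poincar\'e-Einstein manifold with
$\delta>\frac{n-\alpha}2$, although one representative has $Q_\beta>0$ for all
$\beta\in(0,\alpha]$.
\end{theorem}

\begin{remark}
1) By (a), no threshold below $\ndemi-1$ is determined by the conformal infinity, so nonlocal
conditions are unavoidable in Theorem \ref{T1}(b). The same examples have $Y(\alpha)<0<Y(4)$ for
$n\ge5$ and a given $\alpha\in(2,4)$, so monotonicity does not persist on $(2,4]$.\\
2) By (b), the bound $\alpha\le4$ in Theorem \ref{T2} is optimal. By (c), Theorem \ref{T1}(b)
does not extend to all orders. We do not know whether it already fails for $\alpha$ arbitrarily
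close to $4$.
\end{remark}

The positive results rest on sharp gradient bounds for $\cP_\alpha1$, proved in Section 2 by
comparison with one-dimensional models, in the manner of Kr\"oger \cite{Kr} and Bakry-Qian
\cite{BQ}. Sections 3 to 6 contain the proofs of the four theorems, in order.

\section{Gradients of positive generalized eigenfunctions}

In this section we assume \eqref{spec} and write $\lambda=\lambda_\alpha$, $v=\cP_\alpha1$ and
$J=\hat R/2(n-1)$. For $\alpha<\min(4,n)$ and $\alpha\ne2$ one has \cite{GZ,GQ}
\begin{equation}\label{exp}
\cP_\alpha f=x^\sigma\Big(f+\frac{\sigma Jf+\Delta_{\hat g}f}{2(2-\alpha)}x^2
+\frac{P(\alpha)f}{d_\alpha}x^\alpha+o(x^{\max(2,\alpha)})\Big).
\end{equation}
This expansion may be differentiated, which gives
\begin{equation}\label{grad}
|\nabla v|-\sigma v=x^\sigma\Big(\frac{\sigma J}{2-\alpha}x^2
+\frac{\alpha Q_\alpha}{d_\alpha}x^\alpha+o(x^{\max(2,\alpha)})\Big).
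\end{equation}
Note that $d_\alpha<0$ for $0<\alpha<2$ and $d_\alpha>0$ for $2<\alpha<4$.

\begin{lemma}\label{MP}
If $w\in C^\infty(X)$ satisfies $(\Delta_g-\lambda)w\ge0$ and $\liminf_{x\to0}x^{-\sigma}w\ge0$,
then either $w\equiv0$, or $w>0$ in $X$ and $w\ge cx^s$ near $M$ for some $c>0$. If $\alpha<2$,
then $P(\alpha)\ge\min Q_\alpha$ as an operator.
\end{lemma}
\begin{proof}
For $\epsilon>0$, the negative part $z$ of $w+\epsilon v$ has compact support and satisfies
$\int|\nabla z|^2\le\lambda\int z^2$. It vanishes by \eqref{spec}. So $w\ge0$, and the strong
maximum principle gives $w\equiv0$ or $w>0$. Next,
\[
(\Delta_g-\lambda)(x^s+x^{s+1})=-(\alpha+1)x^{s+1}+O(x^{s+2})
\]
is negative on a collar. The same argument on this collar, applied to $w-c(x^s+x^{s+1})$ with $c$
small, gives the lower bound.

Let $\alpha<2$, and let $f$ be a first eigenfunction, with eigenvalue $\mu$ and
$\max f=f(y)=1$. Then $\cP_\alpha(1-f)\ge0$, so \eqref{exp} gives
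$0\ge P(\alpha)(1-f)(y)=Q_\alpha(y)-\mu$.
\end{proof}

\begin{lemma}\label{touch}
Let $b(r)$ be $1$ or $\coth r$, and let $\phi''+nb\phi'+\lambda\phi=0$. Suppose that $v=\phi(r)$
near $p\in X$, where $r$ is a smooth function and $\phi'(r)\ne0$. If $|\nabla r|\le1$ near $p$
with equality at $p$, then $|\nabla r|=1$ near $p$.
\end{lemma}
\begin{proof}
Put $E=|\nabla r|^2-1$ and $k=\phi''/\phi'$. The equation for $v$ reads
\begin{equation}\label{Dr}
-\Delta_g r=nb(r)-k(r)E .
\end{equation}
We compute near $p$ modulo $O(|E|+|\nabla E|)$. Since $\nabla^2r(\nabla r,\cdot)=\frac12dE$, the
trace of $\nabla^2r$ on $(\nabla r)^\perp$ is $nb$, so $|\nabla^2r|^2\ge nb^2$. Bochner's formula
then gives $-\frac12\Delta_gE\ge nb^2+nb'-n=0$. Hence $-\Delta_gE\ge-C(|E|+|\nabla E|)$, and the
strong maximum principle applies to $E\le0$.
\end{proof}

The second case of the next proposition is contained in \cite{CC}.

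\begin{proposition}\label{G1}
Suppose that $\alpha<2$ and $Q_\alpha>0$, or that $2<\alpha<4$ and $\hat R>0$. Then
$|\nabla v|<\sigma v$ in $X$.
\end{proposition}
\begin{proof}
By \eqref{grad} the inequality holds near $M$, so $U=\{|\nabla v|>\sigma v\}$ is relatively
compact. Suppose that $U\neq\emptyset$. For $\xi>\sigma v$ set
\[
Z(v,\xi)=\frac{sv-\xi}{\alpha}\Big(\frac{\xi-\sigma v}\alpha\Big)^{-\sigma/s},
\]
a strictly decreasing function of $\xi$. As $Z(v,|\nabla v|)\to+\infty$ at $\partial U$, this
function attains its minimum $A$ on a compact set $\Sigma\subset U$.

Let $\phi(r)=Ae^{-\sigma r}+e^{-sr}$. It solves the model equation with $b=1$, and
$Z(\phi,-\phi')=A$. Given $p\in\Sigma$, define $r_0$ by
$\alpha e^{-sr_0}=(|\nabla v|-\sigma v)(p)$. Then $\phi(r_0)=v(p)$ and
$-\phi'(r_0)=|\nabla v|(p)$, so we can write $v=\phi(r)$ near $p$. The inequality
$Z(v,|\nabla v|)\ge A$ says that $|\nabla r|\le1$, with equality exactly on $\Sigma$. By Lemma
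\ref{touch}, $\Sigma$ is open. This is impossible, since $X$ is connected and noncompact.

Thus $|\nabla v|\le\sigma v$. By Lemma \ref{touch} with $\phi=e^{-\sigma r}$, the set where
equality holds is open and closed. It is therefore empty.
\end{proof}

Let $\phi_\alpha(r)>0$ be the function $\cP_\alpha1$ of $\hh^{n+1}$ for the unit sphere, where
$r$ is the distance to the origin and $x=2e^{-r}$. It is smooth and even in $r$. The function
$\omega=-\phi_\alpha'/\phi_\alpha$ satisfies
\begin{equation}\label{ric}
\omega'=\omega^2-n\omega\coth r+\lambda,\qquad\omega(0)=0,\qquad\omega'(0)=\frac\lambda{n+1}.
\end{equation}
At a first zero of $\omega'$ we would have $\omega''=n\omega/\sinh^2r>0$, which is absurd. So
$\omega$ increases from $0$ to $\sigma$.

\begin{proposition}\label{G2}
Suppose that $\alpha<2$ and $Q_\alpha\ge q_\alpha$. Then $v=\phi_\alpha(r)$ for a $1$-Lipschitz
function $r:X\to[0,\infty)$. Near any of its zeros $p$, $r$ is the distance $d_p$ to $p$.
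\end{proposition}
\begin{proof}
Write $\phi=\phi_\alpha$. Suppose first that $v=t_0\phi(r)$, where $t_0>0$ is a constant, $r\ge0$
is $1$-Lipschitz and $r(p)=0$. Then $w=v-t_0\phi(d_p)$ is nonnegative and vanishes at $p$. It is
smooth near $p$, and Laplacian comparison gives $\Delta_gw\ge\lambda w\ge0$ there. Hence $w=0$,
that is $r=d_p$, near $p$.

By Proposition \ref{G1} we can define continuous functions $\tilde r\ge0$ and $t>0$ on $X$ by
\[
\omega(\tilde r)=|\nabla v|/v,\qquad t=v/\phi(\tilde r).
\]
Applying \eqref{grad} to $X$ and to $\hh^{n+1}$, we find that
$2e^{-\tilde r}/x\to(Q_\alpha/q_\alpha)^{1/\alpha}$ at $M$. Therefore
$t\to(q_\alpha/Q_\alpha)^{\sigma/\alpha}\le1$ at $M$.

Let $t_0=\max(1,\sup t)$ and $r=\phi^{-1}(v/t_0)$. Then $r\ge\tilde r$, so
$|\nabla v|/v\le\omega(r)$. On $\{r>0\}$ this means that $|\nabla r|\le1$, with equality exactly
where $t=t_0$. In particular $r$ is $1$-Lipschitz. If $t_0>1$, the set $\{t=t_0\}$ is compact and
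nonempty. It is also open, by Lemma \ref{touch} at points where $r>0$ and by the first paragraph
at points where $r=0$. This is impossible, so $t_0=1$.
\end{proof}

\section{Proof of Theorem \ref{T1}}

We take two facts from \cite[Section 3]{GQ}. The resolvent is regular at $\ndemi$ if and only if
$\Delta_g-\frac{n^2}4$ has no kernel in $x^{n/2}C^\infty(\bar X)$, and in that case
$P(0)={\rm Id}$. Moreover, the functional equation shows that $\delta<\frac{n-\alpha}2$ if and
only if the resolvent has no pole in $[\ndemi,n)$ and $P(\beta)$ is injective for all
$\beta\in(0,\alpha]$. These operators are then positive, by continuity from $\beta=0$.

Part (c), and with it the ``only if'' statements in (a) and (b), now follows from a general fact.
Below, $d$ is the distance on $M$, truncated at $1$.

\begin{proposition}\label{HB}
Let $P$ be a positive self-adjoint classical pseudo-differential operator on $M$, with real kernel
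and principal symbol $|\xi|^\alpha$, where $0<\alpha<n$. There is a smooth $u>0$ with $Pu>0$.
\end{proposition}
\begin{proof}
The kernel $G$ of $P^{-1}$ is smooth off the diagonal and asymptotic to $cd^{\alpha-n}$ at the
diagonal, with $c>0$. Give it the value $+\infty$ there. It is then lower semicontinuous and
bounded below.

If $u$ does not exist, the convex cone $\{P^{-1}f:\ f>0\text{ smooth}\}$ misses the open cone of
positive functions in $C(M)$. By the Hahn-Banach theorem there is a probability measure $\mu$ with
$\int P^{-1}f\,d\mu\le0$ for all such $f$. So $\int G(\cdot,y')\,d\mu(y')\le0$ almost everywhere,
hence everywhere by lower semicontinuity. Thus $\iint G\,d\mu\,d\mu\le0$, and in particular
$d^{\alpha-n}\in L^1(\mu\times\mu)$.

Put $f_t=e^{-t\Delta_{\hat g}}\mu$ for $0<t\le1$. The operators
$e^{-t\Delta_{\hat g}}P^{-1}e^{-t\Delta_{\hat g}}$ form a bounded family of order $-\alpha$. Their
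kernels are therefore bounded by $Cd^{\alpha-n}$, and they tend to $G$ off the diagonal. By
dominated convergence, $\lim_{t\to0}\langle P^{-1}f_t,f_t\rangle\le0$. This contradicts
$1=\langle f_t,1\rangle^2\le\langle P^{-1}f_t,f_t\rangle\langle P1,1\rangle$.
\end{proof}

To finish (a), assume \eqref{spec} and $Q_\alpha>0$. Put $\rho=(\cP_\alpha1)^{1/\sigma}$ and
$T=1-|\nabla\log\rho|^2$. Then $\rho=x(1+O(x^\alpha))$, and $T>0$ by Proposition \ref{G1}. From
$\Delta_g\log\rho=n-\sigma T$ we get
\begin{equation}\label{pow}
\Delta_g\rho^t=\big(t(n-t)+t(t-\sigma)T\big)\rho^t .
\end{equation}
As in \cite{GQ}, consider $\psi=\rho^{n/2}\log(k/\rho)$ for a large constant $k$. Differentiating
\eqref{pow} in $t$ gives
\[
\Big(\Delta_g-\frac{n^2}4\Big)\psi=T\rho^{n/2}\Big(\frac{n\alpha}4\log\frac k\rho-s\Big)>0 .
\]
This positive supersolution excludes spectrum below $\frac{n^2}4$. If $w\in x^{n/2}C^\infty(\bar X)$
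solves $(\Delta_g-\frac{n^2}4)w=0$, then $w/\psi$ tends to $0$ at $M$ and has no positive maximum
or negative minimum, so $w=0$. Hence the resolvent has no pole in $[\ndemi,n)$.

For $0<\beta<\alpha$, \eqref{pow} and Lemma \ref{MP} give
$\rho^{(n-\beta)/2}-\cP_\beta1\ge cx^{(n+\beta)/2}$ near $M$. By \eqref{exp} this forces
$Q_\beta>0$. Lemma \ref{MP} now shows that $P(\beta)$ is positive for all $\beta\in(0,\alpha]$,
which proves (a).

For the rest of this section, $M$ has positive Yamabe type, $2<\alpha\le4$ and $\alpha<n$. Then $M$
is connected \cite{WY}, so $G_2>0$. We put $\vartheta=\frac{n-\alpha}{n-2}\in(0,1)$.

\begin{lemma}\label{sign}
If $\hat R\ge0$, then $Q_\alpha\le0$ at every zero of $\hat R$.
\end{lemma}
\begin{proof}
For $\alpha=4$ this follows from
$Q_4=\frac{n-4}2(\Delta_{\hat g}J+\ndemi J^2-2|A|^2)$, where $A$ is the Schouten tensor. Let
$\alpha<4$ and $w=P(2)^{-1}1$. The metrics $(1+\epsilon w)^{4/(n-2)}\hat g$ have positive scalar
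curvature, so Proposition \ref{G1} applies to $\cP_\alpha((1+\epsilon w)^\vartheta)$. By Lemma
\ref{MP} and interior estimates, these functions tend to $v=\cP_\alpha1$ in $C^1_{\rm loc}$. Hence
$|\nabla v|\le\sigma v$, and \eqref{grad} gives the claim.
\end{proof}

\begin{proposition}\label{dich}
Let $H$ be the operator with kernel $c_{n,\alpha}G_2^\vartheta$. Then
$P(\alpha)H={\rm Id}-K$, where $K$ is a pseudo-differential operator of negative order with
nonnegative kernel. Let $\varrho$ be the spectral radius of $K$ on $L^2(M)$.\\
{\rm(i)} If $\varrho<1$, then $P(\alpha)$ is invertible and $P(\alpha)^{-1}=\sum_{j\ge0}HK^j$.\\
{\rm(ii)} If $\varrho\ge1$, then $P(\alpha)$ is not positive and no representative has
$Q_\alpha>0$.
\end{proposition}
\begin{proof}
Recall that for $0<a<n$, the operators of order $-a$ and type $(1,0)$ are those whose kernels are
smooth off the diagonal and locally satisfy
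$|\partial_y^i\partial_z^j\mathcal K(y,y+z)|\le C_{ij}|z|^{a-n-|j|}$. Near the diagonal,
$G_2-cd^{2-n}$ satisfies these estimates with $a=\frac52$. Therefore
$G_2^\vartheta-c^\vartheta d^{\alpha-n}$ satisfies them for some $a>\alpha$. So $H$ has order
$-\alpha$ and principal symbol $|\xi|^{-\alpha}$, by the choice of $c_{n,\alpha}$. It follows that
$K$ has negative order. It is compact and has an integrable kernel.

Fix $y'\in M$. Take smooth $\eta_j\ge0$ of integral $1$ whose supports shrink to $y'$, and put
$w_j=P(2)^{-1}\eta_j>0$. The metric $w_j^{4/(n-2)}\hat g=(w_j^\vartheta)^{4/(n-\alpha)}\hat g$ has
nonnegative scalar curvature, which vanishes off the support of $\eta_j$. By Lemma \ref{sign},
$P(\alpha)w_j^\vartheta\le0$ off this support. Since $w_j^\vartheta\to G_2(\cdot,y')^\vartheta$ in
$L^1$, we get $P(\alpha)G_2(\cdot,y')^\vartheta\le0$ away from $y'$. Thus the kernel of $K$ is
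nonnegative.

If $\varrho<1$, then $H({\rm Id}-K)^{-1}$ is a right inverse of the self-adjoint operator
$P(\alpha)$, which gives (i). If $\varrho\ge1$, the Krein-Rutman theorem gives a nonzero $f\ge0$
with $Kf=\varrho f$, and $f$ is smooth. Then $u=Hf>0$ and $P(\alpha)u=(1-\varrho)f\le0$. Hence
$\langle P(\alpha)w,u\rangle\le0$ for every smooth $w>0$, including $w=u$. This gives (ii).
\end{proof}

Now assume the curvature condition in Theorem \ref{T1}(b). Its case $\beta=2$ gives positive
Yamabe type, so $\delta<\ndemi-1$ by \cite{GQ}. By Proposition \ref{dich}, $P(\beta)$ is invertible
for each $\beta\in(2,\alpha]$. Therefore $\delta<\frac{n-\alpha}2$, and Theorem \ref{T1} is proved.

\section{Proof of Theorem \ref{T2}}

Statement (c) implies (b), since $P(\alpha)^{-1}1$ is then positive. By Proposition \ref{dich},
each of (a) and (b) implies $\varrho<1$. Conversely, assume that $\varrho<1$. The series in
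Proposition \ref{dich}(i) gives $G_\alpha\ge c_{n,\alpha}G_2^\vartheta>0$, hence (c) and (b).

Let $u>0$ satisfy $P(\alpha)u>0$. Then $u=Hf$, where $f=\sum_jK^jP(\alpha)u$ is smooth and
positive. Fix $y_0\in M$, and let $k=G_2(y_0,\cdot)^{\vartheta-1}$. This function is H\"older
continuous and vanishes at $y_0$. H\"older's inequality gives
\[
\int_M G_2(y,\cdot)^\vartheta f\le\Big(\int_M G_2(y,\cdot)kf\Big)^\vartheta
\Big(\int_M G_2(y_0,\cdot)^\vartheta f\Big)^{1-\vartheta},
\]
with equality at $y=y_0$. So the $C^2$ function $CP(2)^{-1}(kf)$ touches $u^{1/\vartheta}$ from
above at $y_0$, for some $C>0$. Hence $P(2)u^{1/\vartheta}(y_0)\ge C(kf)(y_0)=0$. The metric
$u^{4/(n-\alpha)}\hat g$ thus has nonnegative scalar curvature. Since it has $Q_\alpha>0$, Lemma
\ref{sign} shows that its scalar curvature is positive.

A representative with $\hat R\ge0$ and $Q_\alpha>0$ makes $P(\alpha)$ positive, by \cite{CC} for
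$\alpha<4$ and by \cite{GM} for $\alpha=4$. This gives (a). The Perron-Frobenius theorem for the
positive kernel $G_\alpha$ gives the statement on the first eigenspace. Finally,
$\delta<\frac{n-\alpha}2$ implies (a), as recalled at the start of Section 3.

\section{Proof of Theorem \ref{T3}}

We transplant the functions $\phi_\alpha$ to $X$, as Zhou \cite{Zho} did starting from the orders
$1$ and $2$. Proposition \ref{G2} allows us to start from any order below $2$.

\begin{lemma}\label{trans}
Let $a,a'\in(0,2)$ be distinct. Suppose that $\cP_a1=\phi_a(r)$ with $r\ge0$ $1$-Lipschitz. Then
$\phi_{a'}(r)$ is smooth, and on the dense set $\{r>0\}$,
\[
(\Delta_g-\lambda_{a'})\phi_{a'}(r)=(a-a')\,h(r)\,(1-|\nabla r|^2)
\]
for a positive function $h$.
\end{lemma}
\begin{proof}
Smoothness holds because each $\phi_a$ is a smooth function of $r^2$ with nonzero derivative. With
$k_a=\phi_a''/\phi_a'$, formula \eqref{Dr} shows that the left side equals
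$|\phi_{a'}'|(k_a-k_{a'})(1-|\nabla r|^2)$. Now $k_a=-n\coth r+1/\eta$, where
$\eta=\omega/\lambda_a>0$. By \eqref{ric},
\[
(\eta\sinh^nr)'=(1+\lambda_a\eta^2)\sinh^nr,\qquad\eta(0)=0 .
\]
Subtracting two such equations shows that $\eta(r)$ is strictly increasing in $\lambda_a$. Hence
$k_a(r)$ is strictly increasing in $a$.
\end{proof}

We first prove (a) for $\beta<2$. By Proposition \ref{G2}, $\cP_\beta1=\phi_\beta(r)$ with $r$
$1$-Lipschitz. Comparing the expansions \eqref{exp} on $X$ and on $\hh^{n+1}$ gives
$2e^{-r}=x(1+O(x^\beta))$. Lemmas \ref{trans} and \ref{MP} then give
\[
\cP_\alpha1\le\phi_\alpha(r)=x^\sigma\big(1+q_\alpha x^\alpha/d_\alpha+o(x^\alpha)\big).
\]
As $d_\alpha<0$, this yields $Q_\alpha\ge q_\alpha$. The eigenvalue bound follows from Lemma
\ref{MP}. If $\beta=2$, then $Q_{\beta'}\ge(1-o(1))q_{\beta'}$ as $\beta'\uparrow2$. We rescale
$\hat g$ by a constant $1-o(1)$, apply the case just proved, and pass to the limit.

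For (b) we use the following results of Gonz\'alez and Qing \cite{GoQ}, valid for $\alpha<2$ under
\eqref{spec} (see also \cite{CC}). One has $\cY(\alpha)\le1$, and if $\cY(\alpha)<1$ then
$Y(\alpha)$ is attained by a smooth metric with constant $Q_\alpha$. Together with Aubin's
inequality $\cY(2)\le1$, this settles the case $\cY(\alpha)=1$.

Suppose that $\cY(\alpha)<1$, and scale a minimizing metric $\hat g$ so that
$Q_\alpha\equiv q_\alpha$. Its volume $V$ then satisfies $\cY(\alpha)^n=V/|S^n|$. Write
$\cP_\alpha1=\phi_\alpha(r)$ as in Proposition \ref{G2}. This time the terms of order $x^\alpha$ in
the two expansions agree, so $2e^{-r}=x(1+O(x^2))$. For $\alpha<\beta<2$, Lemmas \ref{trans} and
\ref{MP} give
\begin{equation}\label{cmp}
\cP_\beta1\ge\phi_\beta(r)=x^{\frac{n-\beta}2}\big(1+q_\beta x^\beta/d_\beta+O(x^2)\big).
\end{equation}
Hence $Q_\beta\le q_\beta$, and this persists at $\beta=2$ by continuity. Testing with $u=1$ gives
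$Y(\beta)\le q_\beta V^{\beta/n}$, that is, $\cY(\beta)\le\cY(\alpha)$.

Suppose that equality holds. By the monotonicity just proved we may assume that $\beta<2$. Then
$Q_\beta\equiv q_\beta$, so Lemma \ref{MP} forces equality in \eqref{cmp}. By Lemma \ref{trans},
$|\nabla r|=1$ on $\{r>0\}$, and by \eqref{Dr} the field $\nabla r/\sinh^nr$ is divergence free
there. The function $r$ vanishes at the maximum points of $\cP_\alpha1$. By Proposition \ref{G2}
it has finitely many zeros, and each contributes a flux $|S^n|$. The flux through $\{x=\epsilon\}$
is at most $V+o(1)$. Thus $V\ge|S^n|$, which contradicts $\cY(\alpha)<1$.

\section{Proof of Theorem \ref{T4}}

We use the AdS-Schwarzschild metrics \cite{HP} and the metrics of Page and Pope \cite{PP}. Let
$\Lambda>0$ and $\nu\ge0$. For $y\in(0,1]$ put $D=y\partial_y$, $\chi=1+\nu y^2$ and
$\tau=1-1/\chi$. Define $W$ and $g$ by
\begin{equation}\label{W}
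DW=(n+3\tau)W-n-\Lambda y^2,\quad W(1)=0,\qquad
g=\frac1{y^2}\Big(\frac{dy^2}W+\frac W\chi\theta^2+h\Big).
\end{equation}
Here ${\rm Ric}(h)=\Lambda h$, and $\theta$ is a connection form on a circle bundle whose fibres
have length $\ell=4\pi\sqrt{1+\nu}/(n+\Lambda)$. There are two cases.
\begin{itemize}
\item If $\nu=0$, then $h$ is a round metric on $S^{n-1}$, and $\theta=dt$ with
$t\in\mathbb R/\ell\mathbb Z$.
\item If $\nu>0$, then $n=2m+1$, $h$ is a Fubini-Study metric on $\mathbb{CP}^m$, and $d\theta$ is
$2\sqrt\nu$ times its K\"ahler form. The bundle exists when its degree
\begin{equation}\label{deg}
\frac{\sqrt\nu\,(m+1)(n+\Lambda)}{\Lambda\sqrt{1+\nu}}
\end{equation}
is an integer.
\end{itemize}
With $r^2=y^{-2}+\nu$ and $V=W/y^2\chi$, the metric takes the usual form
$dr^2/V+V\theta^2+(r^2-\nu)h$, and the equation for $W$ is the condition ${\rm Ric}(g)=-ng$. We
have $W>0$ on $(0,1)$, and the choice of $\ell$ makes $g$ smooth at $y=1$. The conformal infinity
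is represented by $\hat g=\theta^2+h$, with $\hat R=(n-1)(\Lambda-\nu)$.

Consider a mode $e^{i\kappa t}\varphi$ with $\Delta_h\varphi=\mu\varphi$. Here
$\kappa\in\frac{n+\Lambda}2\mathbb Z$ if $\nu=0$, and we take $\kappa=0$ if $\nu>0$. Its extension
by $\cP_\beta$ is the mode times a function $v(y)$, regular at $y=1$, such that
\begin{equation}\label{rad}
y^n\chi^{1/2}D\big(y^{-n}\chi^{-1/2}WDv\big)+\big(\lambda_\beta-\mu y^2-\kappa^2y^2/W\big)v=0 .
\end{equation}
Since $x/y$ is even in $y$ modulo $O(y^n)$, for $\beta<n$ not an even integer we may read off the
eigenvalue of $P(\beta)$ from the expansion of $v$ in powers of $y$.

\begin{proof}[Proof of {\rm(a)}]
We may assume that $\alpha<4$. Take $\nu=0$, so that
$W=1+\frac\Lambda{n-2}y^2-(1+\frac\Lambda{n-2})y^n$, and take the constant mode. The solution of
\eqref{rad} regular at $y=1$, and the two Frobenius solutions at $y=0$, depend continuously on
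$\Lambda\ge0$. At $\Lambda=0$, with $a=\sigma/n\in(0,\frac12)$, the regular solution is
\[
{}_2F_1(a,1-a;1;1-y^{-n})=\frac{\Gamma(1-2a)}{\Gamma(1-a)^2}\,y^\sigma(1+O(y^n))
+\frac{\Gamma(2a-1)}{\Gamma(a)^2}\,y^s(1+O(y^n)).
\]
The two coefficients have opposite signs, and $d_\alpha>0$. So $Q_\alpha<0$ for small $\Lambda>0$,
which gives $\delta>\frac{n-\alpha}2$. Since $\hat R>0$, we also have $\delta<\ndemi-1$.

The same conformal manifold bounds a quotient $\mathbb Z\backslash\hh^{n+1}$, for which
$\delta=\delta_\Gamma=0$. For $n\ge5$ this second filling shows that the Paneitz operator, which
depends only on $(M,\hat g)$, is positive. So the first filling contradicts Wang's conjecture.
\end{proof}

For (b) and (c) we let $n\to\infty$ through odd values. Fix $\zeta_0>0$ and $c\in\{0,1\}$, and put
$\Lambda=\nu+4\zeta_0/n$, so that $\hat R>0$. If $c=0$ we take $\nu=0$. If $c=1$ we choose $\nu$
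with $\nu\sqrt n\to2$ and \eqref{deg} an integer. This is possible because \eqref{deg} is
asymptotic to $n^2/(2\sqrt\nu)$, uniformly for $1\le\nu\sqrt n\le3$. Define
\begin{equation}\label{F}
F(\gamma,\zeta)=\frac1{\Gamma(1-\gamma)}\sum_{j\ge0}a_j,\qquad
4j(j-\gamma)a_j=\zeta a_{j-1}+c^2a_{j-2},\quad a_0=1,\ a_{-1}=0 .
\end{equation}
This function is entire in $(\gamma,\zeta)$. For $\gamma>0$ and $\zeta\ge0$ we have
$F(-\gamma,\zeta)>0$, and we set $p(\gamma,\zeta)=4^\gamma F(\gamma,\zeta)/F(-\gamma,\zeta)$.

\begin{lemma}\label{lim}
Let $\beta_n\to2\gamma>0$. Choose a mode for each $n$, and put $k_n^2=\zeta_0+\mu_n+\kappa_n^2$.
If $k_n^2\to\zeta<\infty$, the eigenvalue of $P(\beta_n)$ on this mode tends to $p(\gamma,\zeta)$.
If $c=0$ and $k_n\to\infty$, it is asymptotic to $k_n^{\beta_n}$.
\end{lemma}
\begin{proof}
Put $Y=1-W$. By \eqref{W},
\[
D(y^{-n}\chi^{-3/2}Y)=-y^{-n}(3\tau-\Lambda y^2)\chi^{-3/2}=:-\sum_{j\ge1}e_jy^{2j-n}.
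\]
Cauchy's estimate on $|y|=4$ gives $e_j=O(n^{-1/2}16^{-j})$. Since $n$ is odd, we also have
$|n-2j|^{-1}\le(2j+1)/n$. Integrating term by term, we obtain
\begin{equation}\label{Yexp}
Y=C_ny^n\chi^{3/2}+e(y),\qquad C_n\to1,
\end{equation}
where $e$ is even, holomorphic and $O(n^{-3/2}|y|^2)$ on $|y|\le2$.

Write $v=y^{n/2}u$ and $\gamma_n=\beta_n/2$. Using \eqref{W}, equation \eqref{rad} becomes
\begin{equation}\label{u}
\chi^{1/2}D(\chi^{-1/2}WDu)=(\gamma_n^2+U)u,
\end{equation}
where, by \eqref{Yexp} and uniformly for complex $|y|\le1$,
\begin{align*}
U&=(\zeta_0+\mu)y^2+\tfrac n4(\nu y^2\tau+\tau Y+DY)+\kappa^2y^2/W\\
&=(\zeta_0+\mu+o(1))y^2+c^2y^4+(\tfrac14+o(1))n^2y^n+\kappa^2y^2/W .
\end{align*}
For large $n$ we have $U>0$ on $(0,1)$. Since $WDu\to0$ as $y\to1$, we can take $u$ positive and
decreasing on $(0,1)$.

Let $u_\pm=y^{\pm\gamma_n}(1+O(y^2))/\Gamma(1\pm\gamma_n)$ be the Frobenius solutions of
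\eqref{u}. The coefficients of \eqref{u} are even modulo $O(y^n)$, so $u_\pm$ are holomorphic in
$\gamma_n$ for $|\gamma_n|<\ndemi$. With $[f_1,f_2]=f_1Df_2-f_2Df_1$, the eigenvalue of $P(\beta_n)$ is
\begin{equation}\label{wr}
4^{\gamma_n}\,[u,u_-]/[u,u_+].
\end{equation}
This follows from the definition when $\gamma_n\notin\mathbb Z$, and by continuity otherwise. If
the coefficients converge uniformly on a complex disc about $0$, then $u_\pm$ converge in $C^1$ at
positive interior points of the disc, locally uniformly in the parameter $\gamma_n$. Off
$\frac12\mathbb Z$ this follows from the Frobenius recursion, and Cauchy's formula in $\gamma_n$
covers the remaining points.

Suppose that $k_n^2\to\zeta$. Then $\kappa_n=0$ for large $n$, and on $|y|<1$ equation \eqref{u}
converges to
\[
D^2u=(\gamma^2+\zeta y^2+c^2y^4)u .
\]
The flux $-\chi^{-1/2}WDu=\int_y^1\chi^{-1/2}(\gamma_n^2+U)u\,\frac{dy}y$ is decreasing, and we
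normalize it to be $1$ at $y=\frac12$. On $[1-\frac2n,1-\frac1n]$ we have $U\ge n^2/C$, so
$u(1-\frac1n)\le C/n$. On $[\frac12,1-\frac1n]$ we have $W\ge\frac12$, so $|Du|\le C$, and hence
$u\le C(1-y)$ there. Thus $u$ converges to a nonzero solution of the limit equation which vanishes
at $y=1$. The limiting Wronskians are constant. Evaluating them at $y=1$, we find that \eqref{wr}
tends to $4^\gamma u_-(1)/u_+(1)=p(\gamma,\zeta)$.

Suppose that $c=0$ and $k_n\to\infty$. In the variable $z=k_ny$, equation \eqref{u} converges
locally uniformly on $\mathbb C$ to $D^2u=(\gamma^2+z^2)u$. Normalized at $z=1$, the positive
decreasing function $u$ tends to a multiple of the Bessel function $K_\gamma(z)$, while
$k_n^{\pm\gamma_n}u_\pm\to2^{\pm\gamma}I_{\pm\gamma}(z)$. Since $[K_\gamma,I_{\pm\gamma}]=1$,
formula \eqref{wr} gives the claim.
\end{proof}

\begin{proof}[Proof of {\rm(b)}]
Take $c=0$. Then
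\[
p(\gamma,k^2)=k^{2\gamma}\frac{I_{-\gamma}(k)}{I_\gamma(k)},\qquad
I_{-\gamma}=I_\gamma+\frac2\pi\sin(\pi\gamma)K_\gamma .
\]
Choose $\zeta_0$ so large that $p>0$ on $[1,3]\times[\zeta_0,\infty)$. By Lemma \ref{lim} and
compactness, for large $n$ all eigenvalues of $P(\beta)$ are positive for all $\beta\in[2,6]$. As
$\hat R>0$, it follows that $\delta<\ndemi-3$.

Let $\gamma=\alpha/2\in(2,3)$. The function $G_\alpha$ is positive near the diagonal. Suppose that
$G_\alpha\ge0$ for infinitely many $n$. Let $p_l$ be the eigenvalue of $P(\alpha)$ on the
spherical harmonics of degree $l$ on $S^{n-1}$. The normalized zonal harmonic of degree $l$ is
\[
C_l(\psi)=\mathbb E\,(\cos\psi+i\xi\sin\psi)^l,
\]
where $\xi$ is a coordinate of a uniformly distributed point of $S^{n-2}$. Apply $P(\alpha)^{-1}$
to $C_l$ and evaluate at the pole. Since $C_l(\pi-\psi)=C_l(\psi)$ for even $l$, we get a
probability measure $\pi_n$ on $[0,\frac\pi2]$ with $p_0/p_l=\int C_l\,d\pi_n$ for all even $l$.

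Let $l/n\to t>0$. We claim that $C_l(\psi)-e^{-n\psi^2(t+t^2)/2}\to0$ uniformly on
$[0,\frac\pi2]$. When $\sqrt n\,\psi$ stays bounded, this holds because $\sqrt n\,\xi$ tends in law
to a standard Gaussian. When $\sqrt n\,\psi\to\infty$, both terms tend to $0$, because
$|C_l(\psi)|\le e^{-l\sin^2\psi/4}+\mathbb P(\xi^2>\frac12)$.

The corresponding eigenvalue of $\Delta_h$ is $\frac{\Lambda}{n-2}l(l+n-2)$, which tends to
$4\zeta_0(t+t^2)$. Lemma \ref{lim} therefore gives, for every $\zeta>\zeta_0$,
\[
\frac{p(\gamma,\zeta_0)}{p(\gamma,\zeta)}
=\lim_n\int e^{-n\psi^2(\zeta-\zeta_0)/8\zeta_0}\,d\pi_n(\psi).
\]
So $1/p(\gamma,\cdot)$ is completely monotone on $(\zeta_0,\infty)$. By Bernstein's theorem it is
the Laplace transform of a positive measure.

Now $\sin\pi\gamma>0$ and $\Gamma(1-\gamma)>0$, so $1/p(\gamma,\cdot)$ is positive and analytic on
a neighbourhood of $[0,\infty)$. By Landau's theorem, the abscissa of convergence of the Laplace
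transform of a positive measure is a singular point. The abscissa is therefore negative, and
$1/p(\gamma,\cdot)$ is nonincreasing at $0$. But by \eqref{F} its logarithmic derivative at $0$ is
$\frac1{4(\gamma+1)}+\frac1{4(\gamma-1)}>0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of {\rm(c)}]
Take $c=1$ and $\zeta_0=2.2$. We claim that the first zero $\gamma_1$ of $F(\cdot,\zeta_0)$ in
$[1,\infty)$ lies in $(2.9,3)$, and that $\partial_\zeta F(\gamma_1,\zeta_0)<0$. With
$e=\gamma-1$, the recursion \eqref{F} gives
\[
a_1=-\frac\zeta{4e},\qquad a_2=\frac{\zeta^2/4-e}{8e(e-1)},\qquad
a_3=\frac{\zeta a_2+a_1}{12(2-e)}=\frac{\zeta(\zeta^2-12e+8)}{384\,e(e-1)(2-e)} .
\]
We evaluate at $\zeta=2.2$ in three ranges.

Let $0<e<1$. Then $a_j<0$ for all $j\ge1$. Moreover $-a_1=\frac{0.55}e$,
$-a_2=\frac{1.21}{8e}+\frac{0.21}{8(1-e)}$ and $-a_3\ge\frac{0.55}{24e}$. Hence
\[
\sum a_j\le1-\frac{0.72}e-\frac{0.026}{1-e}\le1-(\sqrt{0.72}+\sqrt{0.026})^2<0 .
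\]
The factor $1/\Gamma(-e)$ is negative, with simple zeros at $e=0$ and $e=1$. So $F>0$ for
$1\le\gamma\le2$, the endpoints following from the poles of the first bound.

Let $1<e\le1.9$, so that $\Gamma(-e)>0$. Put $b_j=\max(0,-ea_j)$. Then $b_1=0.55$,
$b_2\le\frac18$ and $b_3\le\frac{0.825}{12(2-e)}$. For $j\ge4$ we have $4j(j-\gamma)\ge16$, so
$B=\sum_{j\ge4}b_j$ satisfies $16B\le3.2(b_3+B)+b_2$. This gives $B\le\frac14b_3+0.01$, and therefore
\[
e\sum a_j\ge e-0.685-\frac{0.086}{2-e}.
\]
The right side is concave, and it is positive at $e=1$ and $e=1.9$. So $F>0$ for $2<\gamma\le2.9$.

Let $1.9\le e<2$. Then $a_j<0$ for all $j\ge1$, and $a_3\to-\infty$ as $e\to2$. So $\gamma_1$ lies
in $(2.9,3)$. Let a prime denote $\partial_\zeta$. We have $a_1'=-\frac{0.25}e$ and
$a_2'=\frac{0.1375}{e(e-1)}\le\frac{0.16}e$. Also $a_3'<0$, since $3\zeta^2+8=22.52<12e$, and
$a_3\le\frac{a_1}{1.2}\le-\frac{0.45}e$. Thus $a_1'+a_2'<0$ and $a_3+a_2'<0$. The recursion
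\[
4j(j-\gamma)a_j'=a_{j-1}+\zeta a_{j-1}'+a_{j-2}'
\]
then gives $a_j'<0$ for all $j\ge4$. So $\partial_\zeta F<0$, and the claim is proved.

Choose $\zeta_1>\zeta_0$ with $F(\gamma_1,\zeta_1)<0$. Then choose $\gamma_2\in(2.9,\gamma_1)$ with
$F(\gamma_2,\zeta_1)<0$, and put $\alpha=2\gamma_2$. Since $p(\cdot,\zeta_0)>0$ on $[1,\gamma_2]$,
Lemma \ref{lim} gives $Q_\beta>0$ for all $\beta\in[2,\alpha]$ when $n$ is large. For $\beta<2$ the
same holds by \cite{GQ}, because $\hat R>0$.

The eigenvalues of $\Delta_h$ are $\frac{2\Lambda}{m+1}l(l+m)$, $l\ge0$. As $\Lambda\to0$, they
become dense in $[0,\infty)$, so we can choose $\mu_n\to\zeta_1-\zeta_0$. By Lemma \ref{lim},
$P(\alpha)$ has a negative eigenvalue for large $n$. It therefore has a kernel at some smaller
order, and $\delta>\frac{n-\alpha}2$.
\end{proof}

\end{document}
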